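\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\question}[2]{\medskip\begin{center}\begin{minipage}{13cm}\textsc{Question #1:} \textit{#2}\end{minipage}\end{center}\medskip}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent$-$ \emph{#1.}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theora}{Theorem A}
\numberwithin{equation}{section}

\title{The Poisson-Voronoi tessellation inside a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

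\begin{document}

\begin{abstract}
Remove from a Poisson point process of intensity $\lambda$ in $\R^d$ all the points of a bounded domain $D$. We describe the Voronoi tessellation inside $D$ as $\lambda\to\infty$, which answers questions of Calka, Demichel and Enriquez. The depths of the vertices, multiplied by $\lambda^{1/d}$, have an explicit limit law common to all Lipschitz domains. When $D$ is smooth, the vertices weighted by $\lambda^{-(d-1)/(d+1)}$ converge inside $D$ to an explicit measure, the sum of a density and of a singular part carried by the medial axis. No genericity is assumed. In the plane, the edges form a tree whose graph distance, divided by $\lambda^{1/3}$, converges to a length along the medial axis. These results rest on an upper bound which holds for every bounded measurable intensity and is sharp up to a logarithm. The bound also shows that $n$ independent points with any bounded, compactly supported density have a Voronoi diagram of linear mean size, in every dimension.
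\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main issue and related questions}

The subject of this paper is the following problem, which Calka, Demichel and Enriquez raise in the plane at the end of \cite[Section 7.3]{CDE}.

\question{1}{A Poisson point process has a large intensity $\lambda$ outside a bounded domain $D$ and no point inside. What does its Voronoi tessellation look like in $D$, and where are the vertices?}

The cells which enter $D$ are long and thin inlets. They end one after another as the depth grows. The survivors collide near the \emph{medial axis}, the set of points of $D$ with several nearest points on $\partial D$. We shall see that at macroscopic depth these two mechanisms produce comparable numbers of vertices, and we compute both.

There are two obstacles. For $d\ge3$, Euler's relation no longer controls the vertices, and $k$ nuclei can produce of the order of $k^{\lceil d/2\rceil}$ of them. Moreover the medial axis of a smooth domain can have infinitely many branches, and an inscribed ball can touch $\partial D$ along a Cantor set. A case-by-case analysis is therefore out of reach, and we first need an estimate which ignores the geometry.

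\question{2}{How many vertices can lie at a given depth in a completely arbitrary hole?}

Two more problems are put forward in \cite{CDE}, where a positive answer to the first is conjectured.

\question{3}{Does the normalized empirical distribution of the depths of the vertices converge?}

\question{4}{In the plane, the edges inside $D$ form a tree. What is this tree, and what does it retain of $D$?}

The paper \cite{CDE} studies a single cell, that of an extra nucleus placed in a planar hole. Its sequel \cite{CDE2}, the work closest to ours, finds the branching rule of the edges and the limit shape of a long cell in an empty half-plane, which has neither curvature nor medial axis. In computational geometry, suitably selected parts of a Voronoi diagram are known to approximate the medial axis as a set \cite{AB,CL}. These results do not count vertices.

Our model for Questions 1 and 2 is the theory of random polytopes. There the order $\lambda^{(d-1)/(d+1)}$ is an upper bound for the face numbers in all convex bodies \cite{BL,Ba}, and the limit constant for the vertices is an affine surface area \cite{RS,Sch}. That theory relies on the convexity of the set which carries the points. Much less is known about the size of random Voronoi diagrams. Dwyer \cite{Dw} proved that it is linear for uniform points in a ball, and the cube is treated in \cite{BDMS,HH}. For $d=3$, nearly linear bounds follow from a deterministic theorem of Erickson \cite{Er}. Linearity is commonly expected for any reasonable distribution, see \cite{BDMS}, and our answer to Question 2 proves it for all bounded densities with bounded support.

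\subsection{Statement of key results}

We work in $\R^d$, $d\ge2$. We write $B_r(c)$ for a closed ball, $\cH^k$ for Hausdorff measure and $|\cdot|$ for the volume of a convex set in its own dimension. We put
\[
\theta=\frac{d-1}{d+1},\qquad \eps=\lambda^{-\frac1d},\qquad b=\lambda^{-\frac1{d+1}} .
\]
A vertex of the Voronoi tessellation is the center of a ball with $d+1$ nuclei on its boundary and none inside. The radius of this ball is called the \emph{radius} of the vertex.

\begin{theo}[Arbitrary intensity]\label{th:bound}
Consider a Poisson point process whose intensity is a measurable function $f:\R^d\to[0,\lambda]$. For all $x\in\R^d$ and $t>0$, the mean number of vertices in $B_t(x)$ with radius in $[t,2t]$ is at most
\[
C_d\,(\lambda t^d)^{\theta}\,\big(\log(2+\lambda t^d)\big)^{\frac d{d+1}},
\]
where $C_d$ depends only on $d$.
\end{theo}

Theorem \ref{th:smooth} below shows that the exponent $\theta$ cannot be lowered. Let $\chi_d$ be the mean number of vertices per unit volume when $f\equiv1$.

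\begin{cor}\label{cor:dwyer}
Let $f$ be a bounded probability density with bounded support. The Voronoi diagram of $n$ independent points with density $f$ has on average $(\chi_d+o(1))n$ vertices, and $O(n)$ faces of all dimensions.
\end{cor}

A \emph{hole} is a bounded open set $D$. We put $A=\R^d\setminus D$ and call $\delta(c)=\dist(c,A)$ the \emph{depth} of $c$. Let $\cV_\lambda$ be the set of vertices lying in $D$ when the intensity is $\lambda\mathbf 1_A$.

For $\omega\in[0,\frac\pi2]$, let $G(\omega)$ be the volume of a cap of angular radius $\omega$ of the unit ball. Let $J(\omega)$ be the integral of the volume of the simplex $[u_0,\dots,u_d]$ with respect to $(\cH^{d-1})^{\otimes(d+1)}$, where each $u_i$ ranges over the spherical part of this cap. Define
\[
g(t)=\frac1{d+1}\int_t^\infty r^{d^2-1}J(\omega)\,e^{-r^dG(\omega)}\dd r,\qquad \cos\omega=\frac tr .
\]

\begin{theo}[Lipschitz case]\label{th:depth}
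Let $D$ be a bounded Lipschitz domain. For every bounded continuous function $\varphi$ on $[0,\infty)$,
\[
\lambda^{-\frac{d-1}d}\sum_{v\in\cV_\lambda}\varphi\big(\lambda^{\frac1d}\delta(v)\big)\underset{\lambda\to\infty}{\longrightarrow}\cH^{d-1}(\partial D)\int_0^\infty\varphi(t)g(t)\dd t\qquad\text{in }L^1 .
\]
In particular, the empirical law of the rescaled depths converges weakly, in probability, to the law with density $g/\int g$. As $t\to\infty$, the product $t^{1+\theta}g(t)$ has a positive finite limit.
\end{theo}

Thus most vertices only see the area of $\partial D$. The shape of $D$ is recorded by the deep ones. A \emph{foot} of $c\in D$ is a point of $A$ nearest to $c$. We call the hole \emph{smooth} if, for some $\alpha\in(0,1]$, every foot has a neighborhood in which $D$ is the strict epigraph of a $C^{2,\alpha}$ function. All $C^{2,\alpha}$ domains and all convex polytopes are smooth in this sense.

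At a foot $x$, let $T_x$ be the tangent space, $\nu_x$ the unit normal pointing into $D$ and $S_x=-\mathrm D\nu_x$ the shape operator. Let $\tau_x$ be the radius of the largest open ball in $D$ which is tangent at $x$. A foot $x$ of $c$ is \emph{regular} if the nonnegative operator $I-\delta(c)S_x$ is invertible, and \emph{focal} otherwise. With a regular foot we associate the ellipsoid
\[
E=\{\xi\in T_x:\langle\xi,(I-\delta(c)S_x)\xi\rangle\le1\}.
\]
For $k=1,2$, let $D_k$ be the set of points with exactly $k$ feet, all regular. By Lemma \ref{lem:Z}, $D_1$ is almost all of $D$, and $D_2$ is $\cH^{d-1}$-almost all of the medial axis.

For $c\in D_1$, take $\xi_0,\dots,\xi_d$ independent and uniform in $E$, and set
\[
\sigma_1(c)=\frac{(d+1)^{d-\theta}\,\Gamma(d+1-\theta)}{2\,(d+1)!}\;\frac{|E|^{\theta}}{\delta(c)^{1+\theta}}\;\E\big|\det\big((1,\xi_i,\|\xi_i\|^2)\big)_{0\le i\le d}\big| .
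\]
For $c\in D_2$, with feet $x_1,x_2$ and ellipsoids $E_1,E_2$, take independent uniform points $\xi_i$ in $E_1$ and $\xi'_i$ in $E_2$. For $k,l\ge1$ with $k+l=d+1$, put
\[
\Psi_{k,l}=\E\Big|\det\Big(\frac{x_2-x_1}{\|x_2-x_1\|},\,\xi_2-\xi_1,\dots,\xi_k-\xi_1,\,\xi'_2-\xi'_1,\dots,\xi'_l-\xi'_1\Big)\Big|
\]
and $\gamma_k=\frac1{k!}(d+1)^{\frac{d(k-1)}{d+1}}\Gamma\big(\frac{dk+1}{d+1}\big)$. Then set
\[
\sigma_2(c)=\delta(c)^{-\theta}\sum_{k+l=d+1}\gamma_k\gamma_l\,|E_1|^{\frac{k-1}{d+1}}|E_2|^{\frac{l-1}{d+1}}\,\Psi_{k,l}.
\]
Both functions are positive. Our main result is the following.

\begin{theo}[Smooth case]\label{th:smooth}
Let $D$ be a smooth hole. The measure
\[
M_D=\sigma_1\,\cH^d|_{D_1}+\sigma_2\,\cH^{d-1}|_{D_2}
\]
is finite on compact subsets of $D$. For every continuous $\varphi$ with compact support in $D$,
\[
\lambda^{-\theta}\sum_{v\in\cV_\lambda}\varphi(v)\underset{\lambda\to\infty}{\longrightarrow}\int\varphi\dd M_D\qquad\text{in }L^1 .
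\]
When $d=2$, with $\kappa_x=S_x$ the curvature and $c_*=2^{\frac43}3^{-\frac43}\Gamma(\frac23)$,
\begin{equation}\label{eq:planar}
\int\varphi\dd M_D=c_*\int_{\partial D}\bigg(\int_0^{\tau_x}\frac{\varphi(x+t\nu_x)}{3t^2}\Big(\frac1t-\kappa_x\Big)^{-\frac23}\dd t+\varphi(x+\tau_x\nu_x)\Big(\frac1{\tau_x}-\kappa_x\Big)^{\frac13}\bigg)\dd x .
\end{equation}
\end{theo}

The constant $c_*$ is a classical one.

\begin{theora}[A. R\'enyi and R. Sulanke, \cite{RS}]
For a Poisson point process of intensity $\lambda$ in a smooth planar convex body $K$ with positive curvature $\kappa$, the mean number of vertices of the convex hull is equivalent to $c_*\lambda^{1/3}\int_{\partial K}\kappa^{1/3}$.
\end{theora}

Formula \eqref{eq:planar} can be read in this light. About $c_*\lambda^{1/3}(1/t-\kappa_x)^{1/3}\dd x$ inlets issued from $\mathrm dx$ reach the depth $t$, and each of them accounts for one vertex when it ends. For $d\ge3$ there is no such correspondence between cells and vertices.

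Finally, let $D$ be a planar Jordan domain of class $C^{2,\alpha}$. The two segments from a point $c\in D_2$ to its feet cut $\overline D$ into two parts. Let $\Lambda(z,z')$ be the set of $c\in D_2$ for which $z$ and $z'$ lie in different parts, and put
\[
d_D(z,z')=M_D(\Lambda(z,z')).
\]
In words, travel along the normals is free, and travel along the medial axis is paid for with the last term of \eqref{eq:planar}. The \emph{skeleton} of the tessellation is the union of its edges.

\begin{theo}[The planar tree]\label{th:tree}
With probability tending to $1$, all the vertices of depth at least $\eps\log\lambda$ belong to one component $\mathcal T_\lambda$ of the trace of the skeleton on $D$. This component is a tree, and its graph distance $d_{\mathrm{gr}}$ satisfies
\[
\max_{v,v'\in\cV_\lambda\cap\mathcal T_\lambda}\big|\lambda^{-\frac13}d_{\mathrm{gr}}(v,v')-d_D(v,v')\big|\underset{\lambda\to\infty}{\longrightarrow}0\qquad\text{in probability.}
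\]
\end{theo}

Section \ref{sec:tools} collects the tools. Questions 2, 3 and 1 are answered in Sections \ref{sec:bound}, \ref{sec:depth} and \ref{sec:smooth} respectively. Section \ref{sec:tree} identifies the random tessellation seen along one normal and proves Theorem \ref{th:tree}. Section \ref{sec:further} lists what remains open.

\section{Strategy and key tools}\label{sec:tools}

The nuclei of a vertex span its Delaunay simplex $F$, whose diameter we denote by $\ell$. Simplices of large volume are few, because they do not overlap. The other vertices will be compared with the Voronoi facets, whose weighted area is the Laplacian of a convex function and is therefore bounded. The link between the two is an inequality for random simplices inscribed in a sphere.

In this section $X$ is a Poisson point process of intensity $f\le\lambda$. The letter $C$ stands for a positive constant which may change from line to line and never depends on $\lambda$. Put
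\[
m=m(c,r)=\int_{B_r(c)}f,\qquad \mu=\mu_{c,r}=f\,\cH^{d-1}|_{\partial B_r(c)} .
\]
The total mass $m'$ of $\mu$ equals $\partial m/\partial r$ almost everywhere. For two nuclei $p,q$, let $W_{pq}$ be the intersection of their cells. The function
\[
u_X(c)=\max_{p\in X}\big(\langle c,p\rangle-\tfrac12\|p\|^2\big)=\tfrac12\|c\|^2-\tfrac12\dist(c,X)^2
\]
is convex and has gradient $p$ in the cell of $p$. Its Laplacian is thus the measure
\[
\Delta u_X=\sum_{\{p,q\}}\|p-q\|\,\cH^{d-1}|_{W_{pq}} .
\]

\begin{lem}\label{lem:mecke}
For nonnegative measurable functions $\varphi$ and $\psi$,
\begin{equation}\label{eq:vert}
\E\sum_{v}\varphi(v,r_v,F_v)=\frac1{d+1}\iint\frac{e^{-m}}{r^{d}}\int\varphi(c,r,F)\,|F|\dd\mu^{\otimes(d+1)}\dd r\dd c,
\end{equation}
where $v$ runs over the vertices, with radius $r_v$ and simplex $F_v$, and
\begin{multline}\label{eq:facet}
\E\sum_{\{p,q\}}\|p-q\|\int_{W_{pq}}\psi(c,\|c-p\|,\|p-q\|)\,\cH^{d-1}(\mathrm dc)\\
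=\iint\frac{e^{-m}}{2r}\iint\psi(c,r,\|p-q\|)\,\|p-q\|^2\,\mu(\mathrm dp)\mu(\mathrm dq)\dd r\dd c .
\end{multline}
\end{lem}

\pf{Lemma \ref{lem:mecke}}
In both cases we apply Mecke's formula \cite[Corollary 3.2.3]{SW}, and $e^{-m}$ is the probability that the ball is empty. For \eqref{eq:vert} we then use the spherical Blaschke-Petkantschin formula \cite[Theorem 7.3.1]{SW}, which reads
\[
\mathrm dx_0\cdots\mathrm dx_d=d!\,r^{-d}|F|\,\cH^{d-1}(\mathrm dx_0)\cdots\cH^{d-1}(\mathrm dx_d)\dd r\dd c .
\]
For \eqref{eq:facet} we apply the coarea formula to $\|c-p\|-\|c-q\|$, once in $c$ and once in $q$. On the zero set of this function, its gradient has norm $\|p-q\|/r$ in $c$ and norm $1$ in $q$. Polar coordinates for $p$ around $c$ finish the computation. $\square$

\medskip
For $R\ge2$, let $\Omega_R=B_R(o)\times[R^{-1},R]$, a set of pairs (center, radius). The next lemma is deterministic.

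\begin{lem}\label{lem:budget}
\begin{enumerate}
\item[$(i)$] If $Y$ is a nonempty finite set and $Q$ a convex body, then $\Delta u_Y(Q)\le\diam(Y)\,\cH^{d-1}(\partial Q)$.
\item[$(ii)$] The Delaunay simplices with $(c,r)\in\Omega_R$ and $\ell\le a$ have total volume at most $C(d,R)\,a^2$.
\end{enumerate}
\end{lem}

\pf{Lemma \ref{lem:budget}}
Assertion (i) is the divergence theorem for the field $\nabla u_Y-p$, with $p\in Y$.

All the simplices in (ii) lie in $B_{2R}(o)$, so we may assume $a\le1/(2R)$. Let $z'=\sum s_ip_i$ be a point of one of them, written as a convex combination of its nuclei. Every empty ball $B_r(c)$ satisfies
\begin{equation}\label{eq:power}
r^2\le\sum s_i\|p_i-c\|^2=\|z'-c\|^2+\sum s_i\|p_i-z'\|^2\le\|z'-c\|^2+a^2 .
\end{equation}
Now let $z$ belong to one of the simplices, with ball $B_r(c)$. Since $\|c-z\|\ge r-a$, one of the $2d$ signed coordinate vectors $e$ satisfies $\langle c-z,e\rangle\ge\gamma:=1/(2R\sqrt d)$. Let $Y_e$ be the set of such points $z$. If $z$ and $z'=z+se$ lie in $Y_e$ with $0<s\le\gamma$, then \eqref{eq:power} gives
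\[
a^2\ge\|z-c\|^2-\|z'-c\|^2\ge2s\gamma-s^2\ge s\gamma .
\]
Hence $Y_e$ meets every segment of length $\gamma$ parallel to $e$ in a set of diameter at most $a^2/\gamma$. By Fubini's theorem its volume is at most $Ca^2$. The simplices have disjoint interiors, and (ii) follows. $\square$

\begin{lem}\label{lem:simplex}
Let $\mu\le\lambda\cH^{d-1}$ be a measure of mass $m'>0$ on a sphere of radius $r$. Then
\[
\frac{m'}{\lambda}\int\ell^2\dd\mu^{\otimes(d+1)}\le C_d\,r\int|F|\dd\mu^{\otimes(d+1)} .
\]
\end{lem}

\pf{Lemma \ref{lem:simplex}}
Let $q,x_0,\dots,x_d$ be independent with law $\mu/m'$ and mean $\bar q$. The function $e\mapsto\E|\langle q-\bar q,e\rangle|$ is a norm on $\R^d$. An Auerbach basis of this norm provides affine coordinates $y_1,\dots,y_d$, vanishing at $\bar q$, such that
\[
\E|y_i(q)|=1\qquad\text{and}\qquad\E\Big|\sum a_iy_i(q)\Big|\ge\max_i|a_i|\quad\text{for all }a_1,\dots,a_d .
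\]
Let $w$ be the volume of the unit cube of these coordinates. We compare both sides with $w$.

A centered variable $Y$ satisfies $\E|a_0+Y|\ge\frac12\E|Y|$ for every $a_0$. Let $\Delta_k$ be the determinant with rows $(1,y_1(x_j),\dots,y_k(x_j))$, $0\le j\le k$. It is affine in the coordinates of $x_k$, and the coefficient of $y_k(x_k)$ is $\Delta_{k-1}$. Thus $\E|\Delta_k|\ge\frac12\E|\Delta_{k-1}|$, and $\E|F|\ge w/(2^dd!)$.

Let $Q=\{\sum|y_i|\le2d\}$ and let $\Sigma$ be its trace on the sphere. By Markov's inequality $q\in\Sigma$ with probability at least $\frac12$, so $\cH^{d-1}(\Sigma)\ge m'/(2\lambda)$. The point $q$ is at distance $\|x-q\|^2/(2r)$ from the tangent hyperplane at $x$. The union of the segments $[q,x]$, $x\in\Sigma$, therefore has volume
\[
\frac1{2dr}\int_\Sigma\|x-q\|^2\,\cH^{d-1}(\mathrm dx).
\]
This union lies in $Q+[o,q-\bar q]$, whose volume is at most $Cw(1+\sum|y_i(q)|)$. Taking expectations and using $\E\|x-q\|^2\ge\E\|q-\bar q\|^2$, we obtain
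\[
\frac{m'}\lambda\,\E\|q-\bar q\|^2\le Crw .
\]
We conclude with $\E\ell^2\le\sum_{i<j}\E\|x_i-x_j\|^2\le C\,\E\|q-\bar q\|^2$. $\square$

\section{Answer to Question 2: proof for an arbitrary intensity}\label{sec:bound}

\subsection{Vertices are controlled by facets}

Let $\Omega\subset\Omega_R$ be a Borel set and $N(\Omega)$ the number of vertices with $(v,r_v)\in\Omega$. Let $L(\Omega)$ be the value of \eqref{eq:facet} for $\psi=\mathbf 1_\Omega(c,r)$. For $j\ge0$, let $L_j(\Omega)$ be the part of it due to pairs with $2^jb<\|p-q\|\le2^{j+1}b$. Lemma \ref{lem:budget} (i), applied to $X\cap B_{2R}(o)$, gives
\begin{equation}\label{eq:L}
\sum_{j\ge0}L_j(\Omega)\le L(\Omega)\le C(d,R).
\end{equation}

\begin{prop}\label{prop:key}
For every intensity $f\le\lambda$ and every Borel set $\Omega\subset\Omega_R$,
\[
\E N(\Omega)\le C(d,R)\,\lambda^\theta\Big(L(\Omega)+\sum_{j\ge0}L_j(\Omega)^{\frac1{d+1}}\Big).
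\]
\end{prop}

\pf{Proposition \ref{prop:key}}
Let $s$ be a positive step function on $(0,2R]$, equal to $s_*$ on $(0,b]$ and to $s_j$ on $(2^jb,2^{j+1}b]$. We call a simplex \emph{fat} if $r|F|>s(\ell)\ell^2$. We call a pair $(c,r)$ \emph{thin} if
\[
r\int|F|\dd\mu^{\otimes(d+1)}\le2\int s(\ell)\ell^2\dd\mu^{\otimes(d+1)} .
\]

\step{Pairs which are not thin} For such a pair, fat simplices carry at least half of $\int|F|\dd\mu^{\otimes(d+1)}$. By \eqref{eq:vert}, these pairs contribute to $\E N(\Omega)$ at most twice the mean number of fat Delaunay simplices with $(c,r)\in\Omega$. By Lemma \ref{lem:budget} (ii), at most $C/s_j$ of these have $2^jb<\ell\le2^{j+1}b$. An inscribed simplex lies within $\ell^2/(2r)$ of the tangent hyperplane at any of its vertices, so $r|F|\le C_0\ell^{d+1}$. We choose $s_*=C_0b^{d-1}$, and then no simplex with $\ell\le b$ is fat.

\step{Thin pairs} Assume $m'>0$, and let $\bar s$ be the mean of $s(\ell)$ under the probability proportional to $\ell^2\mu^{\otimes(d+1)}$. Lemma \ref{lem:simplex} gives $m'\le C\lambda\bar s$. Together with Jensen's inequality, this yields
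\begin{align*}
r\int|F|\dd\mu^{\otimes(d+1)}&\le C\Big(\frac\lambda{m'}\Big)^{d-1}\bar s^{\,d}\int\ell^2\dd\mu^{\otimes(d+1)}
\le C\Big(\frac\lambda{m'}\Big)^{d-1}\int s(\ell)^d\ell^2\dd\mu^{\otimes(d+1)}\\
&\le C\lambda^{d-1}\iint s(\|p-q\|)^d\,\|p-q\|^2\,\mu(\mathrm dp)\mu(\mathrm dq).
\end{align*}
In the last step we used that $\ell$ is the length of one of the edges, and integrated out the $d-1$ other points.

\step{Conclusion} Comparing \eqref{eq:vert} with \eqref{eq:facet}, we get
\[
\E N(\Omega)\le C\lambda^{d-1}s_*^dL(\Omega)+C\sum_{j:\,2^jb<2R}\big(\lambda^{d-1}s_j^dL_j(\Omega)+s_j^{-1}\big).
\]
We take $s_j=b^{d-1}L_j(\Omega)^{-1/(d+1)}$, or let $s_j\to\infty$ if $L_j(\Omega)=0$. The result follows because $\lambda^{d-1}b^{d(d-1)}=b^{1-d}=\lambda^\theta$. $\square$

\subsection{Proof of Theorem \ref{th:bound}}

By scaling we may take $x=o$ and $t=1$. At most $C\log(2+\lambda)$ of the numbers $L_j(\Omega_2)$ are nonzero. Proposition \ref{prop:key}, H\"older's inequality and \eqref{eq:L} give the bound. $\square$

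\subsection{Proof of Corollary \ref{cor:dwyer}}

We may assume that $f$ vanishes outside $B_1(o)$. For $y\in[0,1]$ we have $(1-y)^{n-d-1}\le e^{d+1}e^{-ny}$. Hence upper bounds on mean numbers of vertices for the Poisson intensity $nf$ carry over to $n$ independent points.

\step{Radii at least $1$} As in \cite{Er}, we use finitely many M\"obius maps. Fix a finite set of points $z$ of norm $3$ such that every unit vector $e$ satisfies $\langle z,e\rangle\le-2$ for one of them. The ball $B_r(c)$ of a vertex has $\|c\|\ge r-1$, so one of the points $z$ is at distance between $1$ and $4$ from this ball. If $r\ge1$, the inversion in $\partial B_1(z)$ maps it to a ball in $B_1(z)$ of diameter at least $\frac1{12}$. The image is the ball of a vertex of the inverted process, whose intensity is at most $Cn$. By Theorem \ref{th:bound}, such vertices have mean number $o(n)$.

\step{Radii between $Kn^{-1/d}$ and $1$} The centers lie in $B_2(o)$. By Theorem \ref{th:bound}, the radii in $[t,2t]$ contribute at most $Cn(nt^d)^{\theta-1}\log(2+nt^d)$. The sum over dyadic $t$, divided by $n$, tends to $0$ as $K\to\infty$, uniformly in $n$.

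\step{Radii at most $Kn^{-1/d}$} Write the nuclei as $x$ and $x+n^{-1/d}y_i$, $1\le i\le d$, and let $B$ be their ball. The mean number of these vertices, divided by $n$, equals
\[
n^{-d-1}\binom n{d+1}\int f(x)\int\prod_{i=1}^df(x+n^{-\frac1d}y_i)\Big(1-\int_Bf\Big)^{n-d-1}\dd y\dd x ,
\]
where $y$ ranges over the bounded set on which $[o,y_1,\dots,y_d]$ has circumradius at most $K$. By Lebesgue's differentiation theorem and dominated convergence, the limit is $\int f(x)\chi_d(Kf(x)^{1/d})\dd x$. Here $\chi_d(K)$ is the intensity of the vertices of radius at most $K$ when $f\equiv1$. This limit tends to $\chi_d$ as $K\to\infty$.

Finally, for $n>d$ every face contains a vertex, and a vertex lies in at most $2^{d+1}$ faces. $\square$

\section{Answer to Question 3: the depth of the inlets}\label{sec:depth}

From now on $f=\lambda\mathbf 1_A$. If $c\in D$ and $r\ge2\diam D$, then $m\ge\lambda r^d/C$. By \eqref{eq:vert}, the vertices of $\cV_\lambda$ with such radii have an exponentially small mean number, and we discard them in the rest of the paper.

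\pf{Theorem \ref{th:depth}}
Fix $K\ge1$.

\step{Radii larger than $K\eps$} A vertex of $\cV_\lambda$ with radius in $[t,2t]$ lies within $2t$ of $\partial D$. This region is covered by $Ct^{1-d}$ balls of radius $t$. By Theorem \ref{th:bound}, the mean number of such vertices is at most
\begin{equation}\label{eq:tail}
Ct^{1-d}(t/\eps)^{d\theta}\log(2+t/\eps)=C\eps^{1-d}(t/\eps)^{-\theta}\log(2+t/\eps).
\end{equation}
The sum over $t=2^iK\eps$ is at most $C\eps^{1-d}K^{-\theta}\log(2+K)$.

\step{Radii at most $K\eps$: the mean} After a partition of unity, we may assume that $D$ is locally the strict epigraph of a Lipschitz function $\psi$. Write $c=(y,\psi(y)+\eps s)$. Only $0<s\le CK$ matters. By \eqref{eq:vert}, the intensity of the vertices at $c$, multiplied by $\eps^d$, is bounded and depends only on the trace of $(A-c)/\eps$ on $B_K(o)$. For almost every $y$, the function $\psi$ is differentiable at $y$. The set $(A-c)/\eps$ then converges to a half-space at distance $t=s(1+\|\nabla\psi(y)\|^2)^{-1/2}$ from $o$. Hence $\delta(c)/\eps\to t$, and the rescaled intensity tends to $g_K(t)$, defined as $g(t)$ with the integral restricted to $r\le K$. Since $\mathrm dc=\eps\dd y\dd s=\eps\dd\cH^{d-1}\dd t$, the mean of the normalized truncated sum tends to $\cH^{d-1}(\partial D)\int\varphi g_K$.

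\step{Radii at most $K\eps$: the variance} Group the vertices by cubes of side $\eps$. We obtain $O(\eps^{1-d})$ variables with bounded second moments, each independent of all but a bounded number of the others. The normalized sum thus has variance $O(\eps^{d-1})$.

\step{Conclusion} The first step shows that $\int g_K$ stays bounded as $K\to\infty$, so $g$ is integrable. Letting $K\to\infty$ proves the convergence. The tail of $g$ is obtained at the end of Section \ref{sec:smooth}. $\square$

\section{Answer to Question 1}\label{sec:smooth}

In this section $D$ is a smooth hole. We put $Z=D\setminus(D_1\cup D_2)$ and $u(c)=\frac12\|c\|^2-\frac12\delta(c)^2$. The function $u$ is convex, and the feet of $c$ are subgradients of $u$ at $c$. By the implicit function theorem, $D_1$ and $D_1\cup D_2$ are open, and $D_2$ is a $C^1$ hypersurface with normal $x_2-x_1$.

We first show that $\Delta u$ does not charge $Z$. Proposition \ref{prop:key} will then imply that few vertices lie near $Z$, and elsewhere a direct computation is possible.

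\subsection{The exceptional set}

\begin{lem}\label{lem:Z}
The set $Z$ has volume $0$, it meets the medial axis in an $\cH^{d-1}$-null set, and $\Delta u(Z)=0$.
\end{lem}

\pf{Lemma \ref{lem:Z}}
The feet form a relatively open part $\Sigma$ of $\partial D$. If $x\in\Sigma$ and $0<t<\tau_x$, then $x$ is the only foot of $x+t\nu_x$, and it is regular. Thus $D\setminus D_1$ consists of endpoints $x+\tau_x\nu_x$. It has volume $0$, being contained in a $C^1$ image of the graph of $\tau$.

Three points of a sphere are never aligned. At a point with three feet, the subdifferential of $u$ therefore has dimension at least $2$. Such points form a set of $\sigma$-finite $\cH^{d-2}$-measure, by the Anderson-Klee theorem \cite[Section 2.2]{Sc}.

Consider next the points $c$ with a focal foot $x$ and another foot $y$. By a countable decomposition, we may assume that $x$ lies in a small patch $O\subset\Sigma$, and $y$ in a closed set $A'\subset A$ at positive distance from $O$. The function
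\[
k(x)=\sup_{y\in A'}k_y(x),\qquad k_y(x)=\frac{2\langle y-x,\nu_x\rangle}{\|y-x\|^2},
\]
is Lipschitz on $O$. For $c,x,y$ as above we have $k(x)=k_y(x)=1/\delta(c)$, so that $c=\Phi(x):=x+\nu_x/k(x)$. Since $x$ is focal, some $e\ne0$ satisfies $S_xe=k(x)e$, and then
\[
\partial_ek_y(x)=\frac{2\langle y-x,\,k_y(x)e-S_xe\rangle}{\|y-x\|^2}=0 .
\]
If $k$ is differentiable at $x$, it has the same derivative there as $k_y$. Hence $\partial_e\Phi(x)=0$. By Rademacher's theorem and the area formula, these points $c$ form an $\cH^{d-1}$-null set. This proves the second assertion.

Let $\mathcal J(x,t)=\det(I-tS_x)$ be the Jacobian of $(x,t)\mapsto x+t\nu_x$. We have $\nabla u(c)=c-t\nu_x$ at $c=x+t\nu_x$, $t<\tau_x$. For a test function $\varphi$ on $D$, an integration by parts in $t$ gives
\[
\int\varphi\dd\Delta u=d\int\varphi-\int_\Sigma\int_0^{\tau_x}\varphi(x+t\nu_x)\,\partial_t(t\mathcal J)\dd t\dd x+\int_\Sigma\varphi(x+\tau_x\nu_x)\,\tau_x\,\mathcal J(x,\tau_x)\dd x .
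\]
The first two terms define absolutely continuous measures. In the third, suppose that $\mathcal J(x,\tau_x)>0$. The normal map is then a local diffeomorphism at $(x,\tau_x)$. The endpoint has a second foot, since otherwise $x$ would remain a foot beyond $\tau_x$. By the second assertion and the local Lipschitz inverse, the points $x$ of this kind whose endpoint lies in $Z$ form a null set. Hence $\Delta u(Z)=0$. $\square$

\subsection{Vertices near the exceptional set}

The next proposition removes the logarithm from Theorem \ref{th:bound}. It is the only place where the H\"older exponent $\alpha$ is used.

\begin{prop}\label{prop:ui}
For every compact set $K\subset D$ there is a constant $C$ such that, for every compact set $K'\subset K$,
\[
\limsup_{\lambda\to\infty}\lambda^{-\theta}\,\E\,\#(\cV_\lambda\cap K')\le C\,\Delta u(K')^{\frac1{2d+2}} .
\]
\end{prop}

\pf{Proposition \ref{prop:ui}}
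Choose $R\ge2+2\diam D$ such that $K\subset B_R(o)$ and $\delta\ge R^{-1}$ on $K$. Put $\Omega=K'\times[R^{-1},R]$. We claim that
\begin{equation}\label{eq:Lj}
L_j(\Omega)\le C\zeta_j,\qquad\text{where }a=2^jb\ \text{ and }\ \zeta_j=a^\alpha+\frac ba .
\end{equation}
By \eqref{eq:L}, we may assume that $\zeta_j$ is small. We split according to the excess $h=r-\delta(c)$.

\step{The case $h>ab$} At the feet of the points of $K$, the set $A$ contains tangent balls of a fixed radius. Hence $m(c,\delta(c)+ab)\ge\lambda(ab)^{\frac{d+1}2}/C=2^{j\frac{d+1}2}/C$. In \eqref{eq:facet}, the integral over the pairs with $\|p-q\|\le2a$ is at most $C\lambda a^{d+1}m'$. After integration in $r$, the contribution of this case is at most
\[
C\,2^{j(d+1)}\exp\big(-2^{j\frac{d+1}2}/C\big)\le C2^{-j}=C\frac ba .
\]

\step{The case $h\le ab$} We show that $c$ is close to a center of curvature. Let $\bar p$ and $\bar q$ be the first points of $\partial D$ on $[c,p]$ and $[c,q]$. They are within $ab$ of $p$ and $q$, so their distance is of order $a$. As $ab$ is small, they lie in a fixed compact part of $\Sigma$. Parametrize $\partial D$ near $\bar p$ as a graph $y(\xi)$ over $T_{\bar p}$, and put
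\[
\phi(\xi)=\|y(\xi)-c\|^2-\delta(c)^2,\qquad t=\langle c-\bar p,\nu_{\bar p}\rangle .
\]
The function $\phi$ is nonnegative and bounded in $C^{2,\alpha}$ on a ball of fixed radius. It is at most $Cab$ at $0$ and at the parameter $\xi_q$ of $\bar q$. It follows that $\|\nabla\phi(0)\|\le C\sqrt{ab}\le Ca$, that is,
\[
\|c-\bar p-t\nu_{\bar p}\|\le Ca .
\]
Moreover, for every unit vector $e$,
\[
\phi(0)-2\phi(\tfrac12\xi_q)+\phi(\xi_q)\le Cab,\qquad \phi(ae)-2\phi(0)+\phi(-ae)\ge-Cab .
\]
By Taylor's formula, the least eigenvalue of $\mathrm D^2\phi(0)=2(I-tS_{\bar p})$ lies in $[-C\zeta_j,C\zeta_j]$. As $|t|\le R$, the number $t$ is within $C\zeta_j$ of a principal radius of curvature at $\bar p$.

Cover the possible positions of $\bar p$ by $Ca^{1-d}$ balls $B_a(x)$ with $x\in\Sigma$. The principal curvatures are $\alpha$-H\"older. So if $\bar p\in B_a(x)$, then $c$ lies within $Ca$ of one of at most $d-1$ fixed segments of length $C\zeta_j$ on the normal at $x$. Each of these neighborhoods is a convex body with surface area at most $Ca^{d-2}\zeta_j$. We apply Lemma \ref{lem:budget} (i) to $Y=X\cap B_{Ca}(x)$, which contains $p$ and $q$. Each $x$ contributes at most $Ca^{d-1}\zeta_j$, and \eqref{eq:Lj} follows.

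\step{Conclusion} By \eqref{eq:L} and \eqref{eq:Lj}, $L_j(\Omega)^2\le C\zeta_jL(\Omega)$. The sum of $\zeta_j^{1/(2d+2)}$ over the indices with $2^jb\le2R$ is bounded independently of $\lambda$. Proposition \ref{prop:key} therefore gives
\[
\E N(\Omega)\le C\lambda^\theta L(\Omega)^{\frac1{2d+2}}.
\]
Finally, $\E|u(c)-u_X(c)|=\int_{\delta(c)}^\infty re^{-m}\dd r$ tends to $0$ locally uniformly in $D$. Hence $\E\Delta u_X\to\Delta u$ vaguely, and $\limsup L(\Omega)\le\Delta u(K')$. $\square$

\subsection{Vertices away from the exceptional set}

Fix $c_0\in D_1\cup D_2$. Let $A_i$ be the trace of $A$ on a small ball around the $i$-th foot of $c_0$, where $i=1$ or $i\in\{1,2\}$. Let $U$ be a small open ball around $c_0$. For $c\in U$, the distance $t_i(c)$ from $c$ to $A_i$ is attained at a single point $x_i(c)$. This minimum is nondegenerate and defines an ellipsoid $E_i(c)$ as before.

There is $h_0>0$ such that $A\cap B_r(c)\subset\bigcup A_i$ whenever $c\in U$ and $r\le\delta(c)+h_0$. The vertices of $U$ with larger radii have an exponentially small mean number. We call the other ones \emph{one-sided} if all their nuclei lie in the same $A_i$, and \emph{two-sided} otherwise.

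\begin{prop}\label{prop:local}
Let $\varphi$ be continuous with compact support in $U$. The sums $\lambda^{-\theta}\sum\varphi(v)$ over the one-sided and over the two-sided vertices converge in $L^1$, respectively, to $\int_{D_1}\varphi\sigma_1\dd\cH^d$ and $\int_{D_2}\varphi\sigma_2\dd\cH^{d-1}$.
\end{prop}

\pf{Proposition \ref{prop:local}}
Put $\rho_i=(r^2-t_i^2)_+^{1/2}$. Above $\xi\in T_{x_i}$, to leading order, the sphere $\partial B_r(c)$ has height $(\|\xi\|^2-\rho_i^2)/(2t_i)$ and $\partial D$ has height $\frac12\langle S_{x_i}\xi,\xi\rangle$. So the trace of the sphere on $A_i$ projects onto a set lying between $(1-o(1))\rho_iE_i$ and $(1+o(1))\rho_iE_i$ as $\rho_i\to0$, uniformly on $U$. Since $r\dd r=\rho_i\dd\rho_i$, the contribution of $A_i$ to $m$ is
\[
(1+o(1))\,\lambda\beta_i\rho_i^{d+1},\qquad\beta_i=\frac{|E_i|}{(d+1)t_i}.
\]
These estimates hold up to constant factors as long as $r\le\delta(c)+h_0$. After the substitution $\rho_i\to b\rho_i$, the integrands below are therefore dominated by a polynomial times $\exp(-\sum\rho_i^{d+1}/C)$.

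\step{Mean of the one-sided sum} The simplex whose nuclei lie above $\rho\xi_0,\dots,\rho\xi_d$ has volume
\[
|F|=\frac{\rho^{d+1}}{2\,t_i\,d!}\Big(\big|\det\big((1,\xi_j,\|\xi_j\|^2)\big)\big|+o(1)\Big).
\]
Let $c\in U\cap D_1$, say with $t_1=\delta(c)$. The balls which meet $A_2$ give an exponentially small term at $c$. By \eqref{eq:vert}, the intensity at $c$, divided by $\lambda^\theta$, is bounded and tends to
\begin{equation}\label{eq:onesided}
\frac{|E_1|^{d+1}\,\E\big|\det\big((1,\xi_j,\|\xi_j\|^2)\big)\big|}{2\,(d+1)!\;t_1^{d+2}}\int_0^\infty\rho^{d^2+d+1}e^{-\beta_1\rho^{d+1}}\dd\rho=\sigma_1(c).
\end{equation}

\step{Mean of the two-sided sum} The function $\frac12(t_1^2-t_2^2)$ vanishes on $D_2\cap U$ and has gradient $x_2-x_1$. It equals $\frac12(\rho_2^2-\rho_1^2)$ when the ball meets both sides. The coarea formula gives
\[
\mathrm dc\dd r=\frac{\rho_1\rho_2}{r\,\|x_2-x_1\|}\,\cH^{d-1}(\mathrm dc)\dd\rho_1\dd\rho_2 ,
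\]
where $c$ runs over a level set which tends to $D_2\cap U$ as $\rho_1,\rho_2\to0$. With $k$ nuclei in $A_1$ and $l$ in $A_2$, the mean volume of the simplex is, to leading order, $\|x_2-x_1\|\rho_1^{k-1}\rho_2^{l-1}\Psi_{k,l}/d!$. There are $\binom{d+1}k$ ways to assign the nuclei to the sides. By \eqref{eq:vert}, the mean divided by $\lambda^\theta$ tends to the integral over $D_2$ of $\varphi$ times
\[
\sum_{k+l=d+1}\frac{|E_1|^k|E_2|^l\,\Psi_{k,l}}{k!\,l!\;\delta(c)^{d+1}}\int_0^\infty\rho^{dk}e^{-\beta_1\rho^{d+1}}\dd\rho\int_0^\infty\rho^{dl}e^{-\beta_2\rho^{d+1}}\dd\rho=\sigma_2(c).
\]

\step{Fluctuations} By the domination above, it suffices to treat the vertices with $\max\rho_i\le Kb$, for fixed $K$. Assume $c_0\in D_2$. The normals at the two feet are transversal to $D_2$, so $x_1$ and $x_2$ restrict to local diffeomorphisms from $D_2$ to $\partial D$. For a vertex $v$, let $i$ be the first side which contains one of its nuclei, and label $v$ by the point $\bar v\in D_2$ such that $x_i(\bar v)=x_i(v)$. If the ball of $v$ meets both sides, then $t_1(v)-t_2(v)=O(b^2)$, and so $v=\bar v+O(b^2)$. In all cases, the trace of this ball on $A$ lies in two boxes of width $O(b)$ and thickness $O(b^2)$, at $x_1(\bar v)$ and $x_2(\bar v)$. These boxes have volume $O(1/\lambda)$.

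Group the labels by cubes of side $b$. We obtain $O(b^{1-d})$ variables with bounded second moments, each independent of all but a bounded number of the others. The variance of their sum is $O(\lambda^\theta)=o(\lambda^{2\theta})$. When $c_0\in D_1$, the same argument applies with the label $x_1(v)$. $\square$

\subsection{Proof of Theorem \ref{th:smooth}}

Proposition \ref{prop:local} and a partition of unity prove the convergence when $\varphi$ has compact support in $D\setminus Z$. By Proposition \ref{prop:ui}, $M_D$ is then finite on compact subsets of $D$, and $M_D(Z)=0$ by definition. For a general $\varphi$, let $K'$ decrease through compact neighborhoods of $Z\cap\operatorname{supp}\varphi$. Lemma \ref{lem:Z} gives $\Delta u(K')\to0$. By Proposition \ref{prop:ui}, the vertices in $K'$ are negligible in $L^1$, and the convergence follows.

Let $d=2$, $t=\delta(c)$ and $H=(1-t\kappa_x)^{-1}$, so that $E=[-\sqrt H,\sqrt H]$. The mean absolute Vandermonde determinant of three uniform points of $E$ is $\frac4{15}H^{3/2}$. Hence $\sigma_1=\frac13c_*t^{-4/3}H^{5/3}$, while the area element is $H^{-1}\dd t\dd x$. On $D_2$, put $\vartheta=\|x_2-x_1\|/(2t)$. Then $\Psi_{2,1}=\frac23\vartheta H_1^{1/2}$, and
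\[
\sigma_2=c_*\,\vartheta\,t^{-\frac13}\big(H_1^{\frac23}+H_2^{\frac23}\big).
\]
The foot $x_i$ moves at speed $\vartheta H_i$ as $c$ runs along $D_2$. By the proof of Lemma \ref{lem:Z}, almost every $x$ whose endpoint is not in $D_2$ has $\kappa_x=1/\tau_x$. This gives \eqref{eq:planar}. $\square$

\medskip
The computation \eqref{eq:onesided} also applies to an empty half-space, where the intensity of the vertices at depth $1$ is $\lambda g(\lambda^{1/d})$. Therefore $t^{1+\theta}g(t)$ tends to the value of $\sigma_1$ for $\delta=1$ and $S=0$. This completes the proof of Theorem \ref{th:depth}.

\section{Answer to Question 4: the hidden tree}\label{sec:tree}

\subsection{The tessellation along a normal}

We begin with the local picture, in any dimension. Let $x$ be a foot of a smooth hole, and $\Pi$ a Poisson point process of intensity $1$ on $T_x\times(0,\infty)$.

\begin{prop}\label{prop:normal}
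The preimage of the union of the Voronoi facets under $(z,t)\mapsto x+bz+t\nu_x$ converges in distribution, for the Fell topology on the closed subsets of $T_x\times(0,\tau_x)$. The limit is the set of $(z,t)$ for which
\begin{equation}\label{eq:hopf}
\min_{(\xi,\eta)\in\Pi}\Big(\tfrac12\langle\xi,(I-tS_x)\xi\rangle+t\eta-\langle\xi,z\rangle\Big)
\end{equation}
is attained at least twice.
\end{prop}

\pf{Proposition \ref{prop:normal}}
Let $\psi$ describe $\partial D$ as a graph over $T_x$. Since $\lambda b^{d+1}=1$, we can realize the nuclei near $x$ as the points $y=x+b\xi+(\psi(b\xi)-b^2\eta)\nu_x$, with $(\xi,\eta)\in\Pi$. The nucleus nearest to $x+bz+t\nu_x$ minimizes
\[
b^{-2}\big(\tfrac12\|y-x\|^2-\langle y-x,bz+t\nu_x\rangle\big).
\]
This function is affine in $(z,t)$ and converges to the one in \eqref{eq:hopf}. Every $y\in A$ satisfies $\|y-x\|^2\ge2\tau_x\langle y-x,\nu_x\rangle$. For $(z,t)$ in a compact set, a minimizer therefore has $\|y-x\|=O(b)$, which bounds $\xi$ and then $\eta$. We are left with the minimum of finitely many affine functions with distinct limits, and for those the convergence is clear. $\square$

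\medskip
Each section of the limit at fixed $t$ is a linear image of the $\beta$-Voronoi tessellation of \cite{GKT} with $\beta=0$. In the plane, the projective map $(z,t)\mapsto(z,t)/(1-t\kappa_x)$ turns \eqref{eq:hopf} into the minimization of $(z-\xi)^2/(2t)+\eta$. This is the Hopf-Lax formula, so the edges are the shocks of a Burgers equation with Poissonian data, as in Kida's model \cite{Ki}. The same forest thus appears along every normal of every smooth planar hole. It is the large-scale limit of the half-plane tessellation of \cite{CDE2}, and $D$ only decides the time $(1/\tau_x-\kappa_x)^{-1}$ at which it is stopped.

\subsection{Proof of Theorem \ref{th:tree}}

All the random statements below hold with probability tending to $1$.

\step{The tree} A cycle of the skeleton in $D$ would enclose a nucleus. So the trace of the skeleton on $D$ is a forest. Put $r_0=\eps\log\lambda$. Every point of $\partial D$ is at distance less than $r_0$ from $X$, and the set $\{\delta\ge r_0\}$ is path connected. Join two vertices by a path in this set, and push each point of the path radially away from its nearest nucleus until it reaches the skeleton. This map is continuous. The distance to $X$ increases during the motion, so $\partial D$ is never met. The two vertices therefore lie in the same component.

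\step{Distance and separation} The \emph{rays} of $w\in\cV_\lambda$ are the three segments from $w$ to its nuclei, stopped when they first meet $\partial D$. They cut $\overline D$ into three sectors, and one edge leaves $w$ in each sector. Apart from $w$, they meet neither the skeleton nor the rays of other vertices. We say that $w$ \emph{separates} two points if they lie in different sectors. For distinct vertices $v,v'$ of $\mathcal T_\lambda$, it follows that
\begin{equation}\label{eq:sep}
d_{\mathrm{gr}}(v,v')=1+\#\{w\in\cV_\lambda:\ w\text{ separates }v\text{ from }v'\}.
\end{equation}
By \eqref{eq:vert}, all the vertices of $\cV_\lambda$ have $m\le\log^2\lambda$. The exterior tangent disks give $m\ge\lambda h^{3/2}r^{1/2}/C$, where $h=r-\delta(w)\le r$. In particular $h\to0$, uniformly over the vertices.

\step{Shallow vertices} Let $\eta=\frac18\min\tau_x$, and consider the vertices $w$ with $\delta(w)<\eta$. Sort them into $O(\log\lambda)$ classes $t<r\le2t$ with $t=2^i\eps$, $i\ge0$, and add the radii $r\le\eps$ to the first class. In a given class,
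\[
h\le h_t:=C(\lambda^{-1}\log^2\lambda)^{\frac23}\,t^{-\frac13}.
\]
If $x$ is the foot of $w$, every $y\in A\cap B_r(w)$ satisfies $\dist(y,\partial D)\le h$ and $\|y-x\|^2\le2(r^2-\delta(w)^2)\le4rh$. So two of the three sectors of $w$ meet $\partial D$ only within $C\sqrt{th_t}$ of $x$.

Suppose that $w$ separates $v$ from $v'$. One of them, say $v$, lies in one of these two sectors, and so does the endpoint $x_v$ of a fixed ray of $v$. The three nuclei of $w$ then belong to
\[
\{y\in A:\ \|y-x_v\|\le C\sqrt{th_t},\ \dist(y,\partial D)\le h_t\},
\]
a set of area at most $C\lambda^{-1}\log^2\lambda$. By a union bound over a net of $\partial D$, every set of this form contains at most $C\log^2\lambda$ nuclei. Shallow vertices thus contribute $O(\log^7\lambda)$ to \eqref{eq:sep}, uniformly in $v$ and $v'$.

\step{Deep vertices} Let $K=\{\delta\ge\eta\}$, a compact set which contains $D_2$ in its interior. The \emph{star} of $c\in K$ is the union of the segments from $c$ to its feet. Fix $z,z'\in\overline D$ and $\gamma>0$. Let $Y$ be the set of $c\in K$ which belong to $Z$ or whose star contains $z$ or $z'$. It is compact, and contained in the union of $Z$ and two normal segments. Hence $M_D(Y)=0$, and $Y$ has an open neighborhood $O$, relatively compact in $D$, with $M_D(\overline O)<\gamma$.

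Let $c\in K\setminus O$, let $w$ be a vertex close to $c$, and let $v,v'$ be close to $z,z'$. The rays of $w$ lie near the star of $c$. If $w$ is one-sided, they lie near a single segment, whose complement in $\overline D$ is connected, and $w$ does not separate $v$ from $v'$. If $w$ is two-sided, two of its rays form a crosscut close to the star of $c$, and $w$ separates $v$ from $v'$ exactly when $c\in\Lambda(z,z')$. In the same way, the points of $D_2$ near $c$ belong to $\Lambda(v,v')$ exactly when $c\in\Lambda(z,z')$.

Cover $K\setminus O$ by finitely many such neighborhoods. We apply Proposition \ref{prop:local} to the two-sided vertices in them, and Theorem \ref{th:smooth} to the vertices in $O$. We find that $\lambda^{-1/3}$ times the number of separating vertices in $K$ is within $3\gamma$ of $d_D(v,v')$, simultaneously for all $(v,v')$ in a neighborhood of $(z,z')$. Finitely many of these neighborhoods cover $\overline D\times\overline D$, and \eqref{eq:sep} concludes the proof. $\square$

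\section{Further results and questions}\label{sec:further}

\subsection{Fractal holes}

Suppose that $\partial D$ is covered by $Ct^{-s}$ balls of radius $t$ for all $t\le1$, where $s\ge d-1$. The summation in \eqref{eq:tail}, with \eqref{eq:vert} for the radii below $\eps$, gives $\E\#\cV_\lambda=O(\lambda^{s/d})$. By Theorem \ref{th:bound}, on the other hand, the mean number of vertices of depth at least a fixed $t>0$ is $O(\lambda^\theta(\log\lambda)^{d/(d+1)})$ for every hole. Its exact order for a self-similar hole is unknown to us.

\subsection{The logarithm}

We do not know whether some power of the logarithm is needed in Theorem \ref{th:bound}. By Proposition \ref{prop:key}, an example would have to spread the mass of $\Delta u_X$ over many scales of $\|p-q\|$. For the same reason, our proof of Theorem \ref{th:smooth} does not cover holes which are merely $C^2$ or convex.

\subsection{Fluctuations}

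The local dependence used in Proposition \ref{prop:local} suggests Gaussian fluctuations of order $\lambda^{\theta/2}$ in Theorem \ref{th:smooth}. A proof without genericity assumptions would require a variance analogue of Proposition \ref{prop:ui}.

\end{document}
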